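\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{qtheorem}{Theorem}
\renewcommand{\theqtheorem}{\Alph{qtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mdefinition}[theorem]{Main Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\spl}{\operatorname{spl}}
\newcommand{\rh}{\widehat{\mathrm r}}
\newcommand{\erh}{\widehat{\mathrm{er}}}
\newcommand{\bv}[1]{\|#1\|}
\newcommand{\ccal}{\mathcal C}
\newcommand{\dcal}{\mathcal D}
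\newcommand{\ical}{\mathcal I}
\newcommand{\pcal}{\mathcal P}
\newcommand{\gi}{\dot{\mathcal I}_X}
\newcommand{\abb}{\mathbb A}
\newcommand{\bbb}{\mathbb B}
\newcommand{\cbb}{\mathbb C}
\newcommand{\gbb}{\mathbb G}
\newcommand{\hbb}{\mathbb H}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}

\begin{document}

\title[Compactness of resolvability]{Resolvability is compact at every singular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy showed that for every uncountable
regular $\lambda$ some space is $\mu$-resolvable for all $\mu<\lambda$
without being $\lambda$-resolvable, and they asked what happens at
singular cardinals of uncountable cofinality. We prove in ZFC that if
$\lambda$ is any singular cardinal, then every topological space that
is $\mu$-resolvable for all $\mu<\lambda$ is $\lambda$-resolvable.
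This turns their theorem into an equivalence.

We obtain the same conclusion for extraresolvability, answering
another of their questions. We then extend their examples so as to
determine all possible combinations of dispersion character, degree
of resolvability and degree of extraresolvability of an
$\omega$-resolvable space.
\end{abstract}

\maketitle

\section{Introduction}

A topological space is {\em $\mu$-resolvable} iff it has $\mu$
pairwise disjoint dense subsets; the study of this property goes back
to Hewitt, \cite{He}. A space is {\em $(<\lambda)$-resolvable} iff it
is $\mu$-resolvable for every $\mu<\lambda$. The number of disjoint
dense sets in $X$ cannot exceed the {\em dispersion character}
$\Delta(X)$, the least size of a non-empty open set, and $X$ is
{\em maximally resolvable} iff it is $\Delta(X)$-resolvable.

Ceder and Pearson, \cite{CP}, asked if $\omega$-resolvability implies
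maximal resolvability. The first Tychonov counterexamples in ZFC came
from the following result, proved by the method of $\dcal$-forced
spaces.

\begin{qtheorem}[Juh\'asz, Soukup, Szentmikl\'ossy, {\cite[4.8]{JSS}}]
\label{q:jss}
If $\omega<\lambda=\cf(\lambda)\le\kappa$, then there is a
$0$-dimensional $T_2$ space $X$ with $|X|=\Delta(X)=\kappa$ that is
$(<\lambda)$-resolvable but not $\lambda$-resolvable.
\end{qtheorem}

Comfort and Hu, \cite{CH}, later obtained such topologies as
refinements of given ones. At cardinals of countable cofinality there
are no such examples.

\begin{qtheorem}[Illanes, \cite{I}, for $\lambda=\omega$;
Bhaskara Rao, \cite{Ba}]\label{q:ibr}
If $\cf(\lambda)=\omega$, then every $(<\lambda)$-resolvable space is
$\lambda$-resolvable.
\end{qtheorem}

The remaining case, $\omega<\cf(\lambda)<\lambda$, is Problem 4.7 of
\cite{JSS}. It was posed again as Problem 2.5 of \cite{JSS2}, where it
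is counted among the outstanding problems of the subject. The closest
earlier result known to us is \cite[Theorem 2.11]{JSS2}. It says that
for singular $\lambda\le\Delta(X)$ the space $X$ is
$\lambda$-resolvable under two assumptions: there are no
$\cf(\lambda)$ pairwise disjoint non-empty open sets in $X$, and
{\em every} dense subspace of dispersion character at least $\lambda$
is $(<\lambda)$-resolvable.

Our main theorem \ref{tm:main} solves the problem: {\em for every
singular cardinal $\lambda$, all $(<\lambda)$-resolvable spaces are
$\lambda$-resolvable.} It needs no separation axiom and no assumption
on cardinal arithmetic. Thus, among infinite cardinals, the condition
$\omega<\lambda=\cf(\lambda)$ of theorem \ref{q:jss} is necessary as
well as sufficient.

The proof has two parts. In section \ref{sc:ideal} we attach to a space
$X$ an ideal in the Boolean-valued universe over the regular open
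algebra of $X$. Disjoint dense subsets of $X$ correspond exactly to
disjoint positive sets of this ideal. In section \ref{sc:main} we prove
the compactness statement for arbitrary ideals and deduce the main
theorem. Its consequences for resolvability are collected in section
\ref{sc:res}.

Section \ref{sc:extra} is about extraresolvability. As in \cite{JSS},
a space is {\em $\mu$-extraresolvable} iff it has $\mu$ dense subsets
whose pairwise intersections are nowhere dense. (In \cite{JShS} this is
called {\em almost $\mu$-resolvable}.) We show that this property is
compact at singular cardinals too, which answers
\cite[Problem 5.5]{JSS}. Now put
\begin{align*}
\rh(X)&=\min\{\lambda: X\text{ is not $\lambda$-resolvable}\},\\
\erh(X)&=\min\{\nu: X\text{ is not $\nu$-extraresolvable}\}.
\end{align*}
Our last result, theorem \ref{tm:spectrum}, says that a triple
$\langle\kappa,\lambda,\nu\rangle$ of infinite cardinals is of the form
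$\langle\Delta(X),\rh(X),\erh(X)\rangle$ iff
\[
\lambda\text{ and }\nu\text{ are regular},\quad
\omega<\lambda\le\kappa^+,\quad \lambda\le\nu\le(2^\kappa)^+,
\]
and that each such triple is realized by a dense subspace of a Cantor
cube. This contains theorem \ref{q:jss}. It also contains the theorem of
Juh\'asz, Shelah and Soukup, \cite{JShS}, that a
$2^\kappa$-extraresolvable space of dispersion character $\kappa$ may
fail to be $\omega_1$-resolvable.

We end the introduction with some conventions. All spaces are
non-empty. An {\em ideal} on a set $S$ is a family $\ical\subs\pcal(S)$
that is closed under subsets and finite unions, with
$\emptyset\in\ical$ and $S\notin\ical$. It need not contain the
singletons. The members of $\pcal(S)\setm\ical$ are called
{\em positive}.

For an ordinal $\alpha$, we call $\ical$ {\em $\alpha$-resolvable} iff
there is a sequence $\langle A_i:i<\alpha\rangle$ of positive sets with
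$A_i\cap A_j=\emptyset$ for $i\ne j$. If we only require
$A_i\cap A_j\in\ical$, then we call $\ical$
{\em $\alpha$-extraresolvable}. We allow ordinal indices for spaces as
well. These properties depend only on $|\alpha|$, but ordinals are
convenient because cardinals may be collapsed in the course of the
proof. For Boolean-valued models, stationary sets and $\Delta$-systems
we refer to \cite{Je}. Results of \cite{JSS} and \cite{JSS2} are quoted
by their numbers in the arXiv versions.

\section{The generic ideal of a space}\label{sc:ideal}

Throughout this section $X$ is a fixed space and $\RO(X)$ is the
complete Boolean algebra of its regular open sets. We write
$\bv{\varphi}$ for the truth value of $\varphi$ in $V^{\RO(X)}$, and say
that $\varphi$ is {\em forced} iff $\bv{\varphi}=X$. A related algebraic
view of resolvability, in terms of a Boolean algebra with a complete
subalgebra, is taken in Fremlin's account \cite{Fr} of Illanes' theorem.

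We identify a function $A:X\to\RO(X)$ with the name that assigns the
value $A(x)$ to $\check x$ for each $x\in X$. Then
\[
\bv{\check x\in A}=A(x)\quad\text{and}\quad
\bv{A\subs B}=\bigwedge_{x\in X}\bigl(\neg A(x)\vee B(x)\bigr).
\]
Any name $\dot A$ for a subset of $\check X$ is forced to be equal to
such a function, namely to $x\mapsto\bv{\check x\in\dot A}$. The
pointwise join $A\vee B$ and meet $A\wedge B$ name the union and the
intersection of $A$ and $B$. For $S\subs X$ the set $\check S$ is named
by the function $\chi_S$ whose value is $X$ on $S$ and $\emptyset$
elsewhere.

We need a way to turn names back into subsets of $X$.

\begin{definition}
For each $x\in X$ fix an ultrafilter $u_x$ of $\RO(X)$ that contains all
regular open neighbourhoods of $x$. For $A:X\to\RO(X)$ put
\[
A^*=\{x\in X:A(x)\in u_x\}\quad\text{and}\quad
d(A)=\Int\overline{A^*}\in\RO(X).
\]
\end{definition}

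\begin{lemma}\label{lm:trace}
Let $A,B:X\to\RO(X)$ and $S\subs X$. Then
\begin{enumerate}[(a)]
\item $(A\vee B)^*=A^*\cup B^*$, $(A\wedge B)^*=A^*\cap B^*$, and
$\chi_S^*=S$;
\item $d(A\vee B)=d(A)\vee d(B)$;
\item $\bv{A\subs B}\wedge d(A)\le d(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because each $u_x$ is an ultrafilter.

In (b) the inequality $\ge$ is clear. By (a), the open set $d(A\vee B)$
is included in $\overline{A^*}\cup\overline{B^*}$. The boundary of a
closed set is nowhere dense, so $d(A)\cup d(B)$ is dense in
$d(A\vee B)$. This gives $\le$.

For (c) let $U=\bv{A\subs B}$. If $x\in U\cap A^*$, then both $U$ and
$A(x)$ belong to $u_x$. As $U\wedge A(x)\le B(x)$, we get $x\in B^*$.
Thus $U\cap A^*\subs B^*$. Since $U$ is open, it follows that
$U\cap\overline{A^*}\subs\overline{B^*}$, and it remains to take
interiors.
\end{proof}

\begin{mdefinition}
The {\em generic ideal} of $X$ is the name $\gi$ whose domain consists of
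all functions $A:X\to\RO(X)$ and which assigns the value $\neg d(A)$
to $A$.
\end{mdefinition}

\begin{lemma}\label{lm:ideal}
For each $A:X\to\RO(X)$ we have $\bv{A\notin\gi}=d(A)$. Moreover, $\gi$
is forced to be an ideal on $\check X$.
\end{lemma}

\begin{proof}
By definition,
\[
\bv{A\in\gi}=\bigvee_B\bigl(\bv{A=B}\wedge\neg d(B)\bigr).
\]
Each term of this join is at most $\neg d(A)$ by lemma
\ref{lm:trace}(c), and the term with $B=A$ equals $\neg d(A)$. This
proves the first statement.

Parts (b) and (c) of lemma \ref{lm:trace} now say that $\gi$ is forced
to be closed under finite unions and under subsets, respectively.
Finally, $d(\chi_\emptyset)=\emptyset$ and $d(\chi_X)=X$, so
$\emptyset\in\gi$ and $\check X\notin\gi$ are forced.
\end{proof}

Note that $\gi$ is an ideal in the full power set of $\check X$, as
computed in $V^{\RO(X)}$. Hence every ZFC theorem about ideals on sets
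applies to it. The next lemma carries the conclusions back to $X$.

\begin{lemma}\label{lm:transfer}
Let $\alpha$ be an ordinal. Then $X$ is $\alpha$-resolvable iff $\gi$ is
forced to be $\check\alpha$-resolvable. Likewise, $X$ is
$\alpha$-extraresolvable iff $\gi$ is forced to be
$\check\alpha$-extraresolvable.
\end{lemma}

\begin{proof}
By lemma \ref{lm:ideal}, $A$ is forced to be positive iff $A^*$ is dense,
and $A$ is forced to be in $\gi$ iff $A^*$ is nowhere dense. Since
$\chi_S^*=S$, if $\langle D_i:i<\alpha\rangle$ witnesses one of the two
properties for $X$, then its canonical name is forced to witness the
same property for $\gi$.

Conversely, assume that $\gi$ is forced to have one of the two
properties. By the maximum principle there is a single name $\dot f$
that is forced to be a witnessing sequence. For $i<\alpha$ and $x\in X$
put
\[
A_i(x)=\bv{\check x\in\dot f(\check\imath)}.
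\]
Each $A_i$ is forced to be positive, so each $A_i^*$ is dense in $X$.

Let $i\ne j$ and recall that $A_i^*\cap A_j^*=(A_i\wedge A_j)^*$. In the
case of resolvability we have $A_i\wedge A_j=\chi_\emptyset$, so this
intersection is empty. In the case of extraresolvability $A_i\wedge A_j$
is forced to be in $\gi$, so the intersection is nowhere dense.
\end{proof}

\section{The Main Theorem}\label{sc:main}

Suppose that $\lambda$ is singular and that an ideal is
$\mu$-resolvable for all $\mu<\lambda$. Then we have $\cf(\lambda)$
disjoint families of positive sets whose sizes converge to $\lambda$,
but a point may be covered by every one of these families. We have to
award each point to at most one family in such a way that cofinally
many families keep many positive members. We shall define many rules
for doing this, one for each member of a suitable set $T$ of sequences,
and show that they cannot all fail.

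For distinct functions $s,t$ defined on the same cardinal $\kappa$ let
\[
\spl\{s,t\}=\min\{\zeta<\kappa:s(\zeta)\ne t(\zeta)\}.
\]
Our first lemma rests on a familiar property of this colouring: every
cycle repeats a colour.

\begin{lemma}\label{lm:forest}
Let $T$ be a set of functions with domain $\kappa$, and assume that
$\spl$ is one-to-one on $\Gamma\subs[T]^2$. Then there is a one-to-one
map $r:\Gamma\to T$ with $r(e)\in e$ for all $e\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $t_0,\dots,t_n$, with $n\ge2$, is a cycle in the graph
$\langle T,\Gamma\rangle$. We may assume that $\zeta=\spl\{t_0,t_n\}$
is the least value of $\spl$ on the edges of this cycle. Then
$\spl\{t_k,t_{k+1}\}>\zeta$ for all $k<n$. So
$t_0(\zeta)=t_1(\zeta)=\dots=t_n(\zeta)$, a contradiction.

Thus every component of the graph is a tree. Choose a root in each
component, and let $r(e)$ be the endpoint of $e$ that is farther from
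the root. If $r(e)=t$, then $e$ is the first edge of the unique path
from $t$ to its root. Hence $r$ is one-to-one.
\end{proof}

The next lemma supplies the set $T$. The ladders used in its proof come
from Shelah's construction of partial squares on successors of regular
cardinals, see \cite[\S4]{Sh}. We include the whole argument.

\begin{lemma}\label{lm:ladder}
For each infinite regular cardinal $\kappa$ there is a set $T$ of
functions with domain $\kappa$ such that $|T|=\kappa^{++}$ and, for
every $h:T\to\kappa$, there are distinct $s,t\in T$ with
\[
\spl\{s,t\}\ge\max\{h(s),h(t)\}.
\]
\end{lemma}

\begin{proof}
For $0<\alpha<\kappa^{++}$ fix a surjection
$g_\alpha:\kappa^+\to\alpha$, and put
$a(\alpha,i)=\{g_\alpha(j):j<i\}$ for $i<\kappa^+$. If
$0<\alpha<\delta<\kappa^{++}$, then
\[
\langle a(\alpha,i):i<\kappa^+\rangle\quad\text{and}\quad
\langle a(\delta,i)\cap\alpha:i<\kappa^+\rangle
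\]
are continuous non-decreasing sequences of sets of size at most
$\kappa$, and both have union $\alpha$. Hence they agree on a club
subset of $\kappa^+$.

Consider the stationary set
$W=\{\delta<\kappa^{++}:\cf(\delta)=\kappa\}$. For $\delta\in W$ choose
a cofinal set $C_\delta\subs\delta\setm\{0\}$ of size $\kappa$. The
intersection of $\kappa$ clubs in $\kappa^+$ is a club, so there is
$i_\delta<\kappa^+$ such that $C_\delta\subs a(\delta,i_\delta)$ and
\begin{equation}\tag{$*$}
a(\delta,i_\delta)\cap\alpha=a(\alpha,i_\delta)
\quad\text{for all }\alpha\in C_\delta.
\end{equation}
Let $\rho_\delta$ be the order type of $a(\delta,i_\delta)$. This set
has size $\kappa$ and is cofinal in $\delta$, so $\rho_\delta<\kappa^+$
and $\cf(\rho_\delta)=\kappa$.

For every $\rho<\kappa^+$ of cofinality $\kappa$ fix a strictly
increasing cofinal map $c_\rho:\kappa\to\rho$. For $\delta\in W$ and
$\xi<\kappa$ let $t_\delta(\xi)$ be the $c_{\rho_\delta}(\xi)$-th
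element of $a(\delta,i_\delta)$. Then $t_\delta$ is strictly increasing
with supremum $\delta$. In particular the $t_\delta$ are distinct, and
$T=\{t_\delta:\delta\in W\}$ has size $\kappa^{++}$.

Now let $h:T\to\kappa$ be given. For $\delta\in W$ put
$\zeta_\delta=h(t_\delta)$ and pick $\alpha_\delta\in C_\delta$ with
$t_\delta(\zeta_\delta)<\alpha_\delta$. By Fodor's theorem,
$\alpha_\delta$ has the same value $\alpha$ for $\kappa^{++}$ many
$\delta$. There are only $\kappa^+$ possible triples
$\langle i_\delta,\rho_\delta,\zeta_\delta\rangle$, so two of these
ordinals, say $\delta\ne\delta'$, also have the same triple
$\langle i,\rho,\zeta\rangle$.

Let $\xi\le\zeta$. Then $t_\delta(\xi)<\alpha$, so by $(*)$ the ordinal
$t_\delta(\xi)$ is the $c_\rho(\xi)$-th element of $a(\alpha,i)$. The
same is true of $t_{\delta'}(\xi)$. Consequently
\[
\spl\{t_\delta,t_{\delta'}\}>\zeta=h(t_\delta)=h(t_{\delta'}).
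\qedhere
\]
\end{proof}

We can now prove compactness for ideals. No completeness is required
of the ideal.

\begin{theorem}\label{tm:ideal}
Let $\lambda$ be a singular cardinal and $\ical$ an ideal on a set $S$.
If $\ical$ is $\mu$-resolvable for all $\mu<\lambda$, then $\ical$ is
$\lambda$-resolvable.
\end{theorem}

\begin{proof}
Put $\kappa=\cf(\lambda)$. As $\lambda$ is a limit cardinal above
$\kappa$, we can fix a strictly increasing sequence of cardinals
$\langle\lambda_\zeta:\zeta<\kappa\rangle$ with supremum $\lambda$ and
$\lambda_0\ge\kappa^{++}$. Take $T$ from lemma \ref{lm:ladder}, and for
$\zeta<\kappa$ let
\[
P_\zeta=\{e\in[T]^2:\spl e=\zeta\}.
\]
We have $|P_\zeta\times\lambda_\zeta|\le\lambda_\zeta<\lambda$. So,
separately for each $\zeta<\kappa$, we may choose pairwise disjoint
positive sets
\[
\langle A_{e,i}:e\in P_\zeta,\ i<\lambda_\zeta\rangle.
\]
For $e\in P_\zeta$ write $A_e=\bigcup\{A_{e,i}:i<\lambda_\zeta\}$.

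To each point $x\in S$ we associate the graph
\[
\Gamma_x=\{e\in[T]^2:x\in A_e\}.
\]
The sets $A_e$ with $e\in P_\zeta$ are pairwise disjoint, so $\Gamma_x$
contains at most one member of each $P_\zeta$. In other words, $\spl$
is one-to-one on $\Gamma_x$. By lemma \ref{lm:forest} we may fix a
one-to-one map $r_x:\Gamma_x\to T$ with $r_x(e)\in e$ for all
$e\in\Gamma_x$. For $t\in T$ and $\zeta<\kappa$ we define
\[
E_{t,\zeta}=\{x\in S:r_x(e)=t\text{ for some }e\in\Gamma_x\cap P_\zeta\},
\]
and then we let
\[
Z_t=\{\zeta<\kappa:E_{t,\zeta}\text{ includes $\lambda_\zeta$ pairwise
disjoint positive sets}\}.
\]

\begin{claim}\label{cl:disj}
For each $t\in T$ the sets $E_{t,\zeta}$, $\zeta<\kappa$, are pairwise
disjoint.
\end{claim}

\begin{proof}
Given $x\in S$, at most one $e\in\Gamma_x$ satisfies $r_x(e)=t$, and
$x\in E_{t,\zeta}$ requires that $\zeta=\spl e$ for this $e$.
\end{proof}

\begin{claim}\label{cl:cover}
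If $s,t\in T$ are distinct, then $\spl\{s,t\}\in Z_s\cup Z_t$.
\end{claim}

\begin{proof}
Put $e=\{s,t\}$ and $\zeta=\spl e$. If $x\in A_e$, then
$e\in\Gamma_x\cap P_\zeta$ and $r_x(e)$ is either $s$ or $t$. Hence
\[
A_e\subs E_{s,\zeta}\cup E_{t,\zeta}.
\]
So for every $i<\lambda_\zeta$ at least one of
$A_{e,i}\cap E_{s,\zeta}$ and $A_{e,i}\cap E_{t,\zeta}$ is positive.
One of these two alternatives holds for $\lambda_\zeta$ many $i$, and
accordingly $\zeta\in Z_s$ or $\zeta\in Z_t$.
\end{proof}

\begin{claim}\label{cl:unb}
There is $t\in T$ such that $Z_t$ is unbounded in $\kappa$.
\end{claim}

\begin{proof}
Otherwise there is $h:T\to\kappa$ with $Z_t\subs h(t)$ for all $t\in T$.
For this $h$, lemma \ref{lm:ladder} gives distinct $s,t\in T$ with
$\spl\{s,t\}\notin Z_s\cup Z_t$. This contradicts claim \ref{cl:cover}.
\end{proof}

Fix $t$ as in claim \ref{cl:unb}, and for each $\zeta\in Z_t$ choose
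$\lambda_\zeta$ pairwise disjoint positive subsets of $E_{t,\zeta}$. By
claim \ref{cl:disj} all the chosen sets are pairwise disjoint. Their
number is $\sum_{\zeta\in Z_t}\lambda_\zeta=\lambda$.
\end{proof}

\begin{mtheorem}\label{tm:main}
If $\lambda$ is a singular cardinal, then every $(<\lambda)$-resolvable
topological space is $\lambda$-resolvable.
\end{mtheorem}

\begin{proof}
Let $X$ be $(<\lambda)$-resolvable. Then $X$ is $\alpha$-resolvable for
every ordinal $\alpha<\lambda$. By lemmas \ref{lm:ideal} and
\ref{lm:transfer}, it is forced that $\gi$ is an ideal on $\check X$
which is $\alpha$-resolvable for every ordinal $\alpha<\check\lambda$.

We now argue in $V^{\RO(X)}$. If $\check\lambda$ is not a cardinal, then
it is equinumerous with some $\alpha<\check\lambda$, and re-indexing
shows that $\gi$ is $\check\lambda$-resolvable. If $\check\lambda$ is a
cardinal, then it is singular, since it has a cofinal subset of smaller
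order type already in the ground model. Theorem \ref{tm:ideal}, being a
theorem of ZFC, holds in $V^{\RO(X)}$. So $\gi$ is
$\check\lambda$-resolvable in this case as well.

Thus $\gi$ is forced to be $\check\lambda$-resolvable, and $X$ is
$\lambda$-resolvable by lemma \ref{lm:transfer}.
\end{proof}

\begin{remark}
The conclusion concerns the given space in the ground model; the
Boolean-valued universe is only a tool. We have no control over cardinal
exponentiation in that universe. This is why it matters that the set
$T$ of lemma \ref{lm:ladder} has size $\kappa^{++}$ rather than, say,
$2^\kappa$.
\end{remark}

\section{Applications to resolvability}\label{sc:res}

We first record the exact form of theorem \ref{q:jss}.

\begin{theorem}\label{tm:char}
For an infinite cardinal $\lambda$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\lambda$ is uncountable and regular;
\item for each $\kappa\ge\lambda$ there is a $0$-dimensional $T_2$ space
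$X$ with $|X|=\Delta(X)=\kappa$ that is $(<\lambda)$-resolvable but not
$\lambda$-resolvable;
\item some topological space is $(<\lambda)$-resolvable but not
$\lambda$-resolvable.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{q:jss} says that (i) implies (ii), and (ii) trivially
implies (iii). If (iii) holds, then $\lambda\ne\omega$ by theorem
\ref{q:ibr}, and $\lambda$ is not singular by theorem \ref{tm:main}.
\end{proof}

This settles the question of when the supremum of the sizes of disjoint
families of dense sets is attained.

\begin{corollary}
Let $\lambda=\sup\{\mu:X\text{ is $\mu$-resolvable}\}$, where $\mu$
ranges over cardinals. Then $X$ is $\lambda$-resolvable unless $\lambda$
is weakly inaccessible. Every weakly inaccessible cardinal does occur
as an exception.
\end{corollary}

\begin{proof}
The supremum is trivially attained if it is finite or a successor
cardinal. For limit cardinals apply theorem \ref{tm:char}.
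\end{proof}

The next statement is the case $\lambda=\Delta(X)$ of the main theorem.

\begin{corollary}\label{co:max}
If $\Delta(X)$ is singular and $X$ is $\mu$-resolvable for cofinally
many cardinals $\mu<\Delta(X)$, then $X$ is maximally resolvable.
\end{corollary}

For example, by the first part of \cite[Theorem 2.2]{JSS2}, if
$\mu\le\Delta(X)$ is an uncountable regular cardinal and $X$ has no
discrete subspace of size $\mu$, then $X$ is $\mu$-resolvable. So
corollary \ref{co:max} shows that $X$ is maximally resolvable whenever
$\Delta(X)$ is singular and exceeds the spread of $X$. This is a theorem
of Pavlov, \cite{Pa}, which needed a separate argument in \cite{JSS2}.
Theorem \ref{tm:main} also answers the question that follows
\cite[Theorem 2.11]{JSS2}: the cellularity assumption of that theorem
can be dropped.

\section{Applications to extraresolvability}\label{sc:extra}

Problem 5.5 of \cite{JSS} asks whether extraresolvability is compact at
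singular cardinals of countable cofinality. The generic ideal reduces
this question, for all cofinalities, to a classical result.

\begin{qtheorem}[Erd\H os, Tarski, \cite{ET}]\label{q:et}
Let $\lambda$ be singular. If a Boolean algebra has $\mu$ pairwise
disjoint non-zero elements for every $\mu<\lambda$, then it has
$\lambda$ pairwise disjoint non-zero elements.
\end{qtheorem}

\begin{theorem}\label{tm:extra}
If $\lambda$ is singular and a space $X$ is $\mu$-extraresolvable for
all $\mu<\lambda$, then $X$ is $\lambda$-extraresolvable.
\end{theorem}

\begin{proof}
By lemma \ref{lm:transfer} it is forced that $\gi$ is
$\alpha$-extraresolvable for every ordinal $\alpha<\check\lambda$. Argue
in $V^{\RO(X)}$. If $\check\lambda$ is not a cardinal, then $\gi$ is
$\check\lambda$-extraresolvable by re-indexing. Otherwise
$\check\lambda$ is singular, and the same conclusion follows from
theorem \ref{q:et} applied to the algebra $\pcal(\check X)/\gi$. Another
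use of lemma \ref{lm:transfer} completes the proof.
\end{proof}

We finish by showing that, together with Illanes' theorem and the
obvious inequalities, theorems \ref{tm:main} and \ref{tm:extra} give all
the restrictions on infinite values of $\Delta(X)$, $\rh(X)$ and
$\erh(X)$. For this we recall the machinery of \cite{JSS}.

Let $\bbb$ be an indexed family of partitions of an infinite cardinal
$\kappa$. If $\varepsilon$ is a finite function that selects one cell
from each of finitely many of these partitions, then $\bbb[\varepsilon]$
denotes the intersection of the selected cells. The sets
$\bbb[\varepsilon]$ form a base of a space $X_\bbb$ on $\kappa$, and
$\bbb$ is {\em $\kappa$-independent} iff they all have size $\kappa$.
Unions of indexed families are always formed with disjoint index sets.
By the Hewitt--Marczewski--Pondiczery theorem there is a
$\kappa$-independent family of $2^\kappa$ partitions of $\kappa$, each
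into $\kappa$ cells, see \cite[Fact 3.2]{JSS}.

A set is {\em $\kappa$-dense} iff it meets every non-empty open set in
at least $\kappa$ points. Given a family $\dcal$ of dense sets, a space
is {\em $\dcal$-forced} iff each of its somewhere dense subsets includes
$D\cap U$ for some $D\in\dcal$ and some non-empty open $U$, see
\cite[Fact 2.4]{JSS}. A {\em $\ccal(\kappa)$-space} is a space
homeomorphic to a dense subspace $X$ of the Cantor cube of weight
$2^\kappa$ such that $|X|=\Delta(X)=\kappa$, all subsets of size
$<\kappa$ are nowhere dense, and all nowhere dense subsets are closed. A
resolvability property holds {\em hereditarily} iff it holds for every
subspace without isolated points.

\begin{qtheorem}[{\cite[Main theorem 3.3 and Lemma 2.10]{JSS}}]
\label{q:forced}
Let $\bbb$ be a $\kappa$-independent family of partitions of $\kappa$
into two cells, indexed by $2^\kappa$. Let $\dcal\ne\emptyset$ consist of
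$\kappa$-dense subsets of $X_\bbb$, and let $J\subs2^\kappa$ satisfy
$|2^\kappa\setm J|=2^\kappa$. Then there is a family $\cbb$ of the same
kind as $\bbb$, agreeing with $\bbb$ on $J$, such that $X_\cbb$ is a
$\dcal$-forced $\ccal(\kappa)$-space in which every member of $\dcal$ is
$\kappa$-dense.

If, in addition, every member of $\dcal$ is $\mu$-(extra)resolvable as a
subspace of $X_\cbb$, then $X_\cbb$ is hereditarily
$\mu$-(extra)resolvable.
\end{qtheorem}

We shall also use the following standard fact.

\begin{fact}\label{f:delta}
Let $\rho$ be an uncountable regular cardinal and let
$\langle\rho_w:w\in K\rangle$ be cardinals below $\rho$. Assume that for
each $\alpha<\rho$ we are given a finite function $p_\alpha$ with
$\dom p_\alpha\subs K$ and $p_\alpha(w)<\rho_w$ for all
$w\in\dom p_\alpha$. Then $p_\alpha\cup p_\beta$ is a function for some
$\alpha<\beta<\rho$.
\end{fact}

Indeed, for $\rho$ many indices the domains form a $\Delta$-system, and
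there are fewer than $\rho$ possible restrictions to its root.

The examples required in the next theorem were constructed in
\cite[4.8]{JSS} for $\lambda=\nu\le\kappa$ and in \cite[5.4]{JSS} for
$\lambda=\kappa^+$. The pair $\lambda=\omega_1$, $\nu=(2^\kappa)^+$ was
realized in \cite{JShS}. From that paper we borrow the idea of first
limiting resolvability by a $\dcal$-forced topology and then refining
the topology. To control the refinement, we obtain it from a second
application of theorem \ref{q:forced}.

\begin{theorem}\label{tm:spectrum}
For infinite cardinals $\kappa,\lambda,\nu$ the following are
equivalent:
\begin{enumerate}[(i)]
\item there is a space $X$ with $\Delta(X)=\kappa$, $\rh(X)=\lambda$ and
$\erh(X)=\nu$;
\item $\lambda$ and $\nu$ are regular, $\omega<\lambda\le\kappa^+$, and
$\lambda\le\nu\le(2^\kappa)^+$;
\item there is a $\ccal(\kappa)$-space that is hereditarily
$\mu$-resolvable for all $\mu<\lambda$ and hereditarily
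$\mu$-extraresolvable for all $\mu<\nu$, but is neither
$\lambda$-resolvable nor $\nu$-extraresolvable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). Assume (i) and fix an open set $U$ of size
$\kappa$. Disjoint dense sets have disjoint non-empty traces on $U$, so
$\lambda\le\kappa^+$. Two dense sets with nowhere dense intersection
have different traces on $U$, so $\nu\le(2^\kappa)^+$. The inequality
$\lambda\le\nu$ is obvious. By theorem \ref{tm:char}, $\lambda$ is
uncountable and regular, and by theorem \ref{tm:extra}, $\nu$ is regular.
So (ii) holds.

Now assume (ii). Put
\begin{align*}
L&=\{\langle\mu,n\rangle:\mu<\lambda\text{ is an infinite cardinal},\
n<\omega\},\\
N&=\{\langle\mu,n\rangle:\mu<\nu\text{ is an infinite cardinal},\
n<\omega\},
\end{align*}
and write $\mu_w=\mu$ for $w=\langle\mu,n\rangle$. We have
$|L|\le|N|\le2^\kappa$. Moreover, $\mu_w\le\kappa$ for $w\in L$ and
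$\mu_w\le2^\kappa$ for $w\in N$. Hence, by merging cells in a
$\kappa$-independent family of $2^\kappa$ partitions into $\kappa$
cells, we obtain a $\kappa$-independent family
$\bbb\cup\bbb'\cup\gbb\cup\hbb$ of partitions of $\kappa$, where
\begin{itemize}
\item each of $\bbb$ and $\bbb'$ consists of $2^\kappa$ partitions into
two cells,
\item $\gbb=\{\langle G_w^i:i<\mu_w\rangle:w\in L\}$,
\item $\hbb=\{\langle H_{w,i},\kappa\setm H_{w,i}\rangle:
w\in N,\ i<\mu_w\}$.
\end{itemize}

Let $\abb=\bbb'\cup\gbb\cup\hbb$, and let $\dcal_0$ be the family of all
sets of the form $\abb[\eta]$. These are $\kappa$-dense in $X_\bbb$.
Apply theorem \ref{q:forced} to $\bbb$, $\dcal_0$ and $J=\emptyset$ to
get a family $\cbb$. The members of $\dcal_0$ are $\kappa$-dense in
$X_\cbb$, which means that $\cbb\cup\abb$ is $\kappa$-independent.

\begin{claim}\label{cl:notres}
$X_\cbb$ is not $\lambda$-resolvable.
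\end{claim}

\begin{proof}
Since $X_\cbb$ is $\dcal_0$-forced, each of its dense subsets includes a
set of the form $(\cbb\cup\abb)[\varepsilon]$. Every partition in
$\cbb\cup\abb$ has fewer than $\lambda$ cells. So by fact \ref{f:delta},
among any $\lambda$ dense sets there are two whose functions
$\varepsilon$ are compatible. These two sets meet, because
$\cbb\cup\abb$ is $\kappa$-independent.
\end{proof}

Call a triple $\langle\eta,p,a\rangle$ {\em admissible} iff
\begin{itemize}
\item $\eta$ is a finite function with $\dom\eta\subs L$ and
$\eta(w)<\mu_w$ for $w\in\dom\eta$,
\item $p$ is a finite function with $\dom p\subs N$ and $p(w)<\mu_w$ for
$w\in\dom p$,
\item $a$ is a finite set of pairs $\langle w,j\rangle$ with
$w\in\dom p$ and $j\in\mu_w\setm\{p(w)\}$.
\end{itemize}
Let $\dcal_1$ consist of the sets
\[
D(\eta,p,a)=\Bigl(\gbb[\eta]\cap\bigcap_{w\in\dom p}H_{w,p(w)}\Bigr)
\setm\bigcup_{\langle w,j\rangle\in a}H_{w,j}
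\]
for all admissible triples. Each of these sets is a finite intersection
of cells taken from distinct partitions in $\gbb\cup\hbb$, so it is
$\kappa$-dense in $X_{\cbb\cup\bbb'}$.

Re-index $\cbb\cup\bbb'$ by $2^\kappa$ and let $J$ be the set of indices
belonging to $\cbb$. Its complement indexes $\bbb'$ and so has size
$2^\kappa$. Theorem \ref{q:forced}, applied to $\cbb\cup\bbb'$, $\dcal_1$
and $J$, yields a family $\cbb'$ that includes $\cbb$. We show that the
$\dcal_1$-forced $\ccal(\kappa)$-space $X=X_{\cbb'}$ satisfies (iii).

The topology of $X$ refines that of $X_\cbb$. Hence $X$ is not
$\lambda$-resolvable, by claim \ref{cl:notres}.

\begin{claim}
$X$ is not $\nu$-extraresolvable.
\end{claim}

\begin{proof}
Let $S_\alpha$ be dense in $X$ for $\alpha<\nu$. As $X$ is
$\dcal_1$-forced, each $S_\alpha$ includes a set of the form
$D(\eta_\alpha,p_\alpha,a_\alpha)\cap\cbb'[\varepsilon_\alpha]$. We regard
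$\eta_\alpha$, $p_\alpha$ and $\varepsilon_\alpha$ as a single finite
function on the disjoint union of the three index sets. Since
$\lambda\le\nu$, fact \ref{f:delta} applies with $\rho=\nu$. It gives
$\alpha<\beta<\nu$ such that $\eta=\eta_\alpha\cup\eta_\beta$,
$p=p_\alpha\cup p_\beta$ and
$\varepsilon=\varepsilon_\alpha\cup\varepsilon_\beta$ are functions.

If $\langle w,j\rangle\in a_\alpha$, then $j\ne p_\alpha(w)=p(w)$, and
similarly for $a_\beta$. So $\langle\eta,p,a_\alpha\cup a_\beta\rangle$
is admissible, and $S_\alpha\cap S_\beta$ includes the somewhere dense
set $D(\eta,p,a_\alpha\cup a_\beta)\cap\cbb'[\varepsilon]$.
\end{proof}

\begin{claim}\label{cl:nwd}
If $w\in N$ and $i,j<\mu_w$ are distinct, then $H_{w,i}\cap H_{w,j}$ is
nowhere dense in $X$.
\end{claim}

\begin{proof}
Otherwise this set includes $D(\eta,p,a)\cap U$ for some admissible
triple and some non-empty open $U$. Extending $p$ only shrinks
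$D(\eta,p,a)$, so we may assume that $w\in\dom p$. By symmetry we may
also assume that $j\ne p(w)$. Then
$D(\eta,p,a\cup\{\langle w,j\rangle\})$ is a member of $\dcal_1$ that
misses $U$. This is impossible, as the members of $\dcal_1$ are dense.
\end{proof}

Finally, consider any $D=D(\eta,p,a)\in\dcal_1$ and an infinite cardinal
$\mu$. If $\mu<\lambda$, pick $w\in L\setm\dom\eta$ with $\mu_w=\mu$. The
sets $D\cap G_w^i$, $i<\mu$, are pairwise disjoint members of $\dcal_1$,
so $D$ is $\mu$-resolvable.

If $\mu<\nu$, pick $w\in N\setm\dom p$ with $\mu_w=\mu$. The sets
$D\cap H_{w,i}$, $i<\mu$, belong to $\dcal_1$. By claim \ref{cl:nwd}
their pairwise intersections are nowhere dense in $X$, hence also in the
dense subspace $D$. So $D$ is $\mu$-extraresolvable. The last part of
theorem \ref{q:forced} now gives both hereditary properties in (iii).
\end{proof}

\end{document}
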